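\documentclass[12pt]{amsproc}
\usepackage{amsmath,amssymb}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\bS}{{\mathbf S}}
\newcommand{\bM}{{\mathbf M}}
\newcommand{\bE}{{\mathbb E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Bi-free products and Lyapunov flags]{Bi-free Products and Lyapunov Flags: \\
A Matrix $S$-Transform and the Multiplicative Limit Theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a $2\times 2$ matrix partial $S$-transform which is multiplicative for bi-free pairs and computes the joint distribution of the moduli of the two products. This distribution is always positive. We obtain a L\'evy--Khintchine theorem on the quadrant and a bi-free multiplicative law of large numbers with an explicit limit. The limit gives the overlaps between the Lyapunov vectors of two correlated products of large random matrices. For correlated Ginibre matrices we also find the joint law of the two Oseledets subspaces in every finite dimension.
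\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

Voiculescu's partial bi-free $S$-transform \cite{V3} computes the two-band moments of $(a_1a_2,b_1b_2)$ for bi-free pairs $(a_1,b_1)$, $(a_2,b_2)$. He pointed out that for positive variables the outcome seems to be only a signed measure, and that this stands in the way of a theory of infinite divisibility. Combinatorial and operator-valued versions of the transform followed (\cite{S1}, \cite{S2}, \cite{Gao}), and Huang and Wang \cite{HW} developed the limit theory for unitary variables, where positivity is automatic. For positive variables we know of no two-faced counterpart of either of the main limit theorems of the one-variable theory. These are the L\'evy--Khintchine formula \cite{BV} and the law of large numbers (\cite{T}, \cite{HM}), which describes the Lyapunov exponents of large random matrices (\cite{N}, \cite{K}).

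We prove both here. The object we study is the joint distribution of the moduli of $x_1\cdots x_n$ and $y_1\cdots y_n$, where the $(x_j,y_j)$ are bi-free pairs of injective, possibly unbounded and non-normal, operators. Everything follows from one fact. When a pair $(x,y)$ moves a pair of subspaces which is bi-free from it, \emph{the overlap of the subspaces is transformed by a M\"obius map}. The matrix of this map is our transform.

With two faces, the law of large numbers is a statement about Lyapunov vectors. Let $e_i$ and $f_j$ be the left singular vectors, in decreasing order, of two products of $n$ random $N\times N$ matrices whose corresponding factors are correlated. We show that
\[
\frac1N\sum_{i\le\alpha N}\ \sum_{j\le\beta N}|\langle e_i,f_j\rangle|^2\longrightarrow C(\alpha,\beta)
\]
as $n$ and $N$ tend to infinity at arbitrary rates, where $C$ solves an explicit quadratic equation. Apart from two rigid cases $C$ is real-analytic, so the overlaps spread out on the macroscopic scale, however strong the correlation is. For Ginibre factors with correlation $\rho$ the equation is
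\begin{equation}\label{plackett}
(\alpha-C)(\beta-C)=(1-\rho^2)\,C\,(1-\alpha-\beta+C),
\end{equation}
which defines Plackett's copula \cite{P}. In this case we also solve the problem at finite $N$: the two Oseledets projections $p,q$ have joint density proportional to $\det(1-\rho^2pq)^{-N}$.

Our starting point is that of \cite{V3}: Haagerup's factorization \cite{H} and Voiculescu's pairing of alternating words \cite{V2}. We apply them to the three entries of the projection onto the graph of an operator. The resulting composition rule turns out to be Redheffer's rule for scattering matrices \cite{R}. The existence of limit flags for a single product is known in related settings (\cite{HS}, \cite{BHL}); our subject is the relative position of two flags. Overlaps for matrices with a single multiplicative noise, and the associated two-resolvent formulas, are studied in \cite{BBP} and \cite{ABZPP}, and a general replica computation of overlaps is given in \cite{Bo}.

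Section~1 contains the preliminaries. The transform is constructed in section~2. Sections~3 and~4 treat the law of large numbers and the L\'evy--Khintchine theorem, and section~5 treats random matrices. Section~6 has an application to invariant subspaces and a comparison with the transform of \cite{V3}.

\section{Preliminaries}

\subsection{Pairs.}
Let $\cL,\cR$ be commuting von Neumann algebras on a Hilbert space with a unit vector $\xi$. We assume that $\varphi=\langle\,\cdot\,\xi,\xi\rangle$ restricts to a faithful trace on each of them. Note that $|\varphi(ab)|\le\|a\|_2\|b\|_2$ for $a\in\cL$, $b\in\cR$.

Computations with unbounded operators take place in the $*$-algebra of operators affiliated with $\cL$ or with $\cR$. There an element is invertible exactly when its kernel is zero, and a one-sided inverse is an inverse. By a \emph{pair} $(x,y)$ we mean invertible operators affiliated with $\cL$ and $\cR$ respectively. For a projection $p\in\cL$ let $x\cdot p$ be the range projection of $xp$. This is a group action which preserves the trace.

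There are two basic examples. A probability measure on $(0,\infty)^2$ gives the two algebras generated by the coordinate functions. A tracial von Neumann algebra $(M,\tau)$ gives $\cL=M$ and $\cR=JMJ$ on $L^2(M)$. Here, with $\bar b=JbJ$, we have $\varphi(a\bar b)=\tau(ab^*)$.

In general, for $a\in\cL$ and $b\in\cR$ we write $b=\bar a$ if $b\xi=a^*\xi$. This relation respects products because the faces commute. It respects adjoints because $\|b\xi-a^*\xi\|=\|b^*\xi-a\xi\|$. So $a\mapsto\bar a$ is a conjugate-linear $*$-isomorphism, isometric for the $2$-norms, between von Neumann subalgebras of $\cL$ and $\cR$. We extend it to the operators affiliated with them.

\subsection{Bi-freeness.}
We refer to \cite{V1} for the definition and for the fact that grouping preserves bi-freeness. Operators are called bi-free when the pairs of von Neumann algebras $(\cL_j,\cR_j)$ they generate are. If $M_j\subset M$ are free, then the $(M_j,JM_jJ)$ are bi-free.

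We use the following consequences of the realization on a free product of Hilbert spaces. The $\cL_j$ are free, and so are the $\cR_j$. If $a_1\cdots a_m$ and $b_1\cdots b_n$ are words in centered elements of the left and right faces, with different indices for neighboring letters, then
\begin{equation}\label{words}
\varphi(a_1\cdots a_m\,b_1\cdots b_n)=\prod_i\varphi(a_ib_i)
\end{equation}
when the two sequences of indices coincide. Otherwise the left side is $0$. The next lemma is the form of this rule which underlies \cite[Lemma~2.9]{V2}.

\begin{lemma}\label{ends}
Let $(\cL_1,\cR_1)$, $(\cL_2,\cR_2)$ be bi-free. Let $a=a_1\cdots a_m$ and $b=b_1\cdots b_n$, $m,n\ge2$, be alternating left and right words with the same first index and the same last index. Assume only that the interior letters are centered. Then $\varphi(ab)$ is $\prod_i\varphi(a_ib_i)$ if $m=n$, and is $0$ otherwise. If the first and last indices are both $1$, then $\varphi(az)=\varphi(bz)=0$ for all $z\in\cL_1\cup\cR_1$.
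\end{lemma}

\begin{proof}
Split the two end letters into their scalar and centered parts. The sequence of indices of each resulting word determines the original length and which ends were kept. So \eqref{words} pairs only corresponding terms, and these add up to the stated product. If both ends have index $1$, every resulting word contains a letter with index $2$, which gives the last assertion.
\end{proof}

\subsection{Notations.}
For $\alpha\in(0,1)$ put $v=\alpha(1-\alpha)$ and $\gamma=(1-\alpha)/\alpha$. If $p$ is a projection of trace $\alpha$, put $p^\circ=(p-\alpha)/\sqrt v$.

For invertible $x$ there is a unique $t=t_x(\alpha)>0$ with
\[
\varphi\big(tx^*x(1+tx^*x)^{-1}\big)=\alpha .
\]
The number $\sigma_x(\alpha)=\gamma\,t_x(\alpha)$ is the usual $S$-transform of $x^*x$ at $-\alpha$. With $X=\sqrt t\,x$ we define bounded operators $u,w,c$ by
\begin{align*}
\alpha+\sqrt v\,u&=X^*X(1+X^*X)^{-1},\\
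\alpha+\sqrt v\,w&=XX^*(1+XX^*)^{-1},\\
\sqrt v\,c&=X(1+X^*X)^{-1}.
\end{align*}
The operators $u,w$ are self-adjoint, centered and unitarily equivalent. They vanish only when $|x|$ is a scalar. Moreover
\begin{equation}\label{cc}
c^*c=1+\frac{1-2\alpha}{\sqrt v}\,u-u^2,\qquad \|c\|_2^2=1-\|u\|_2^2>0 .
\end{equation}
Passing from $x$ to $x^*$ changes $(u,w,c)$ into $(w,u,c^*)$. Passing from $(x,\alpha)$ to $((x^*)^{-1},1-\alpha)$ changes it into $(-u,-w,c)$.

The corresponding objects for a right variable $y$ and a parameter $\beta\in(0,1)$ carry a prime.

\section{The matrix $S$-transform of a two-faced pair}

\subsection{}
The transform is built from three correlations between the faces.

\begin{definition}
For a pair $(x,y)$ and $(\alpha,\beta)\in(0,1)^2$ put
\[
r=\varphi(uu'),\qquad s=\varphi(ww'),\qquad \theta=\varphi(cc'),
\]
\[
F_{x,y}(k)=s+\frac{|\theta|^2k}{1-rk},\qquad
\bM_{x,y}=\begin{pmatrix}|\theta|^2-rs&s\\-r&1\end{pmatrix}.
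\]
Where $\theta\ne0$, the \emph{matrix $S$-transform} is $\bS_{x,y}(\alpha,\beta)=\theta^{-1}\bM_{x,y}$.
\end{definition}

The numbers $r,s$ lie in $(-1,1)$, and $\bM_{x,y}$ is a matrix of the map $F_{x,y}$. If $x,y$ are positive, then $\theta>0$ and $\bS_{x,y}\in SL_2({\mathbb R})$.

The constant $1$ and the functions $a\mapsto ta/(1+ta)$, $t>0$, span a dense subspace of $C[0,\infty]$. Hence $\sigma_x,\sigma_y,s$ determine the joint distribution of $(xx^*,yy^*)$, which is a probability measure on $(0,\infty)^2$. In the same way $\sigma_x,\sigma_y,r$ determine that of $(x^*x,y^*y)$.

\begin{theorem}\label{main}
{\rm a)} Let $p\in\cL$, $q\in\cR$ be projections of traces $\alpha,\beta$, with $(p,q)$ bi-free from the pair $(x,y)$. Then
\[
\varphi\big((x\cdot p)^\circ(y\cdot q)^\circ\big)=F_{x,y}\big(\varphi(p^\circ q^\circ)\big).
\]

{\rm b)} Let $(x_1,y_1)$, $(x_2,y_2)$ be bi-free pairs, and let the index $12$ refer to $(x_1x_2,y_1y_2)$. Then
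\[
\theta_{12}=\frac{\theta_1\theta_2}{1-r_1s_2},\qquad
s_{12}=s_1+\frac{|\theta_1|^2s_2}{1-r_1s_2},\qquad
r_{12}=r_2+\frac{|\theta_2|^2r_1}{1-r_1s_2}.
\]
Consequently, wherever $\theta_1\theta_2\ne0$,
\[
\bS_{x_1x_2,\,y_1y_2}(\alpha,\beta)=\bS_{x_1,y_1}(\alpha,\beta)\,\bS_{x_2,y_2}(\alpha,\beta).
\]
\end{theorem}

\subsection{}
We sum geometric series in $L^2$ rather than in norm. This is what makes the theorem valid on the whole square and for unbounded operators.

\begin{lemma}\label{series}
Let $z,u\in\cL$ be $*$-free and centered, with $\|z\|_2\|u\|_2<1$. Then $1+zu$ has the inverse $\sum_{n\ge0}(-zu)^n$, the series converging in $L^2$.
\end{lemma}

\begin{proof}
By freeness $\|(zu)^n\|_2=(\|z\|_2\|u\|_2)^n$. The sum is an affiliated operator, and its product with $1+zu$ telescopes to $1$.
\end{proof}

\subsection{}
The next two lemmas concern a single face. The factorizations at the start of their proofs are versions of Haagerup's (\cite{H}; see \cite[Lemma~2.1]{V3}).

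\begin{lemma}\label{proj}
If $p$ has trace $\alpha$ and is $*$-free from $x$, then
\[
(x\cdot p)^\circ=w+c\,(1+p^\circ u)^{-1}p^\circ c^*.
\]
\end{lemma}

\begin{proof}
Put $a=X^*X$. Since $\sqrt v\,u(1+a)=(1-\alpha)a-\alpha$, we have
\[
v(1+p^\circ u)(1+a)=(1-\alpha)pa+\alpha(1-p)=:D .
\]
By Lemma~\ref{series} and \eqref{cc}, $D$ is invertible. Denote the right side of the asserted identity by $z$. As $D+p-\alpha=(1-\alpha)p(1+a)$,
\[
\alpha+\sqrt v\,z=X\big(1+D^{-1}(p-\alpha)\big)(1+a)^{-1}X^*=(1-\alpha)XD^{-1}pX^*.
\]
Let $R$ be the inverse of $pap$ in the corner determined by $p$. Then $DR=(1-\alpha)p$. The last expression is therefore $XRX^*$, which is the range projection of $Xp$.
\end{proof}

\begin{lemma}\label{prod}
If $x_1,x_2$ are $*$-free, then $\sigma_{x_1x_2}=\sigma_{x_1}\sigma_{x_2}$ and
\begin{align*}
c_{12}&=c_1(1+w_2u_1)^{-1}c_2,\\
w_{12}&=w_1+c_1(1+w_2u_1)^{-1}w_2c_1^*,\\
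u_{12}&=u_2+c_2^*(1+u_1w_2)^{-1}u_1c_2 .
\end{align*}
\end{lemma}

\begin{proof}
Put $a=X_1^*X_1$, $b=X_2X_2^*$ and $Z=\sqrt\gamma\,X_1X_2$. Expanding gives
\[
(1+b)(1+w_2u_1)(1+a)=(1-\alpha)^{-1}(1+\gamma ba),
\]
and all the factors are invertible by Lemma~\ref{series}. Hence
\[
c_1(1+w_2u_1)^{-1}c_2=\alpha^{-1}X_1(1+\gamma ba)^{-1}X_2=v^{-1/2}Z(1+Z^*Z)^{-1}.
\]
Let $z=w_1+c_1(1+w_2u_1)^{-1}w_2c_1^*$. Using $\sqrt v\,(1+b)w_2=\alpha(\gamma b-1)$ we get
\begin{align*}
\alpha+\sqrt v\,z&=X_1\big(1+(1+\gamma ba)^{-1}(\gamma b-1)\big)(1+a)^{-1}X_1^*\\
&=X_1(1+\gamma ba)^{-1}\gamma bX_1^*=ZZ^*(1+ZZ^*)^{-1}.
\end{align*}
By Lemma~\ref{series} and freeness, $\varphi(z)=0$. So $Z$ is the normalized multiple of $x_1x_2$, that is, $t_{12}=\gamma t_1t_2$. This proves the formulas for $\sigma$, $c_{12}$ and $w_{12}$. The one for $u_{12}$ follows by considering $x_2^*x_1^*$.
\end{proof}

\subsection{Proof of Theorem \ref{main}.}
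Let $z\in\cL_2$, $z'\in\cR_2$ be centered, with $2$-norms at most $1$, and put $k=\varphi(zz')$. Consider
\[
w_1+c_1(1+zu_1)^{-1}zc_1^*=w_1+\sum_{n\ge0}(-1)^nc_1(zu_1)^nzc_1^*
\]
and its primed analogue. Both series converge in $L^2$, so they may be paired term by term. By Lemma~\ref{ends} the expectation of their product is
\[
s_1+\sum_{n\ge0}\theta_1\,k^{n+1}r_1^n\,\overline{\theta_1}=F_{x_1,y_1}(k).
\]
Taking $(z,z')=(p^\circ,q^\circ)$ gives a), by Lemma~\ref{proj}. Taking $(z,z')=(w_2,w_2')$ gives $s_{12}$, by Lemma~\ref{prod}, and $r_{12}$ follows by passing to adjoints. Pairing $c_{12}=\sum_n(-1)^nc_1(w_2u_1)^nc_2$ with $c_{12}'$ gives $\theta_{12}=\theta_1\theta_2\sum_n(r_1s_2)^n$.

Finally put $d=1-r_1s_2$. The entries $(1,2)$, $(2,1)$, $(2,2)$ of $\bM_1\bM_2$ are $ds_{12}$, $-dr_{12}$, $d$, and its determinant is $|\theta_1\theta_2|^2=d^2|\theta_{12}|^2$. Hence $\bM_1\bM_2=d\,\bM_{12}$. It remains to divide by $\theta_1\theta_2=d\,\theta_{12}$. \qed

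\section{The bi-free multiplicative law of large numbers}

\subsection{}
In this section $(x,y)$ is a pair for which neither $|x|$ nor $|y|$ is a scalar. No moment condition is imposed. Let $(x_j,y_j)$, $j\ge1$, be bi-free copies of it, and put
\[
x_{(n)}=x_1\cdots x_n,\qquad y_{(n)}=y_1\cdots y_n,\qquad \lambda_x(\alpha)=\sigma_x(\alpha)^{-1/2}.
\]

\begin{definition}
With $T=1+rs-|\theta|^2$, put
\[
C_{x,y}(\alpha,\beta)=\alpha\beta+\frac{2s\sqrt{\alpha(1-\alpha)\beta(1-\beta)}}{T+\sqrt{T^2-4rs}} .
\]
\end{definition}

\begin{theorem}\label{lln}
$C_{x,y}$ is the distribution function of a probability measure on $(0,1)^2$ with uniform marginals. The joint distribution of
\[
\big(|x_{(n)}^*|^{1/n},\ |y_{(n)}^*|^{1/n}\big)
\]
converges weakly to the image of this measure under $\lambda_x\times\lambda_y$. Moreover, the spectral projections of these two operators for $(\lambda_x(\alpha),\infty)$ and $(\lambda_y(\beta),\infty)$ converge in $L^2$ to projections $P_\alpha,P'_\beta$ of traces $\alpha,\beta$, and
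\[
\varphi(P_\alpha P'_\beta)=C_{x,y}(\alpha,\beta).
\]
\end{theorem}

\begin{theorem}\label{rigid}
Exactly one of the following holds.
\begin{itemize}
\item[a)] $y$ is a scalar multiple of $\bar x$, and $C_{x,y}=\min(\alpha,\beta)$.
\item[b)] $y$ is a scalar multiple of $\overline{(x^*)^{-1}}$, and $C_{x,y}=\max(\alpha+\beta-1,0)$.
\item[c)] $C_{x,y}$ is real-analytic on $(0,1)^2$, so that its measure has a real-analytic density.
\end{itemize}
\end{theorem}

\subsection{}
We first construct the flags. Put $h_x(\alpha)=\|u\|_2^2/\|c\|_2^2$, so that $\|c\|_2^2=(1+h_x)^{-1}$.

\begin{lemma}\label{ohm}
If $x_1,x_2$ are any $*$-free invertible operators, then $h_{x_1x_2}=h_{x_1}+h_{x_2}$.
\end{lemma}

\begin{proof}
Apply Theorem~\ref{main} to the pairs $(x_j,\bar x_j)$ on $L^2(\cL)$, with $\beta=\alpha$. For such pairs $\theta=\|c\|_2^2$ and $r=s=1-\theta$. The formula for $\theta_{12}$ becomes $\theta_{12}^{-1}=\theta_1^{-1}+\theta_2^{-1}-1$.
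\end{proof}

\begin{lemma}\label{flag}
The function $\lambda_x$ is real-analytic and strictly decreasing. The operators $B_n=\alpha+\sqrt v\,w_{(n)}$ attached to $x_{(n)}$ converge in $L^2$ to a projection $P_\alpha$ of trace $\alpha$. The spectral projections in Theorem~\ref{lln} have the same limit.
\end{lemma}

\begin{proof}
The equation defining $t$ is analytic, and $d\alpha/d\log t=v\|c\|_2^2>0$. So $t_x$ is analytic, and $d\log\sigma_x/d\alpha=h_x/v>0$.

Apply Lemma~\ref{prod} to $x_{(n)}x_{n+1}$. By Lemma~\ref{ends}, $B_{n+1}-B_n$ is orthogonal to the algebra generated by $x_1,\dots,x_n$. Thus $(B_n)$ is a martingale with $0\le B_n\le1$, and it converges in $L^2$. By Lemma~\ref{ohm},
\[
\varphi(B_n-B_n^2)=\frac v{1+nh_x(\alpha)}\longrightarrow0,
\]
so the limit is a projection.

Since $t_{x_{(n)}}=\gamma^{-1}\sigma_x^n$, the spectral projection in the theorem is $E_n=1_{(\alpha,\infty)}(B_n)$. Functional calculus gives
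\[
(E_n-B_n)^2\le|E_n-B_n|\le\frac{B_n-B_n^2}{\min(\alpha,1-\alpha)},
\]
and hence $\|E_n-B_n\|_2\to0$.
\end{proof}

\subsection{}
Next we examine the iteration of $F=F_{x,y}$ at a fixed $(\alpha,\beta)$.

\begin{lemma}\label{fix}
We have $T>0$ and $\Delta:=T^2-4rs\ge0$. The map $F$ sends $[-1,1]$ into itself, and its iterates converge there uniformly to
\[
k_*=\frac{2s}{T+\sqrt\Delta}.
\]
If $\Delta=0$, then $u'=\pm\bar u$ and $c'=\zeta\bar c$ for some $|\zeta|=1$.
\end{lemma}

\begin{proof}
Put $m=\|u\|_2\|u'\|_2\in(0,1)$. By \eqref{cc} and the Cauchy--Schwarz inequality,
\begin{equation}\label{cs}
|r|\le m,\qquad |s|\le m,\qquad |\theta|\le\|c\|_2\|c'\|_2\le1-m,
\end{equation}
where the last inequality is strict unless $\|u\|_2=\|u'\|_2$. Hence $T\ge2m(1-m)>0$. Also $F$ is continuous and nondecreasing on $[-1,1]$, with $|F|\le m+(1-m)=1$. Its fixed points are the roots of
\[
g(k)=(1-rk)(F(k)-k)=rk^2-Tk+s ,
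\]
and \eqref{cs} gives
\[
g(-1)=(1+r)(1+s)-|\theta|^2\ge0\ge|\theta|^2-(1-r)(1-s)=g(1).
\]

If both inequalities are strict, $g$ has exactly one root $k$ in $[-1,1]$, and its derivative there is negative. Then $\Delta=(T-2rk)^2>0$ and $s=k(T-rk)=k(T+\sqrt\Delta)/2$, so $k=k_*$.

If $g(\pm1)=0$, then $r=s=\pm m$ and $|\theta|=1-m$. So $g(k)=\pm m(k\mp1)^2$, $\Delta=0$, and the only root is $k_*=\pm1$. All the inequalities \eqref{cs} are now equalities. This forces $u'\xi=\pm u\xi$ and $c'\xi=\zeta c^*\xi$ with $|\zeta|=1$.

In either case the orbit of $-1$ increases to the unique fixed point and the orbit of $1$ decreases to it. All other orbits lie between these two.
\end{proof}

\subsection{Proof of Theorem \ref{lln}.}
Let $s_{(n)}=\varphi(w_{(n)}w'_{(n)})$. Splitting off the first factor, Theorem~\ref{main} gives $s_{(n+1)}=F(s_{(n)})$. By Lemmas~\ref{flag} and~\ref{fix},
\[
\varphi(P_\alpha P'_\beta)=\alpha\beta+\sqrt{vv'}\,k_*=C_{x,y}(\alpha,\beta).
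\]
The $P_\alpha$ and the $P'_\beta$ are commuting increasing families of projections of traces $\alpha$ and $\beta$. So $C_{x,y}$ is a distribution function with uniform marginals. The convergence of the spectral projections gives convergence of the masses of all rectangles
\[
(\lambda_x(\alpha_2),\lambda_x(\alpha_1)]\times(\lambda_y(\beta_2),\lambda_y(\beta_1)].
\]
As $\lambda_x,\lambda_y$ are homeomorphisms onto open intervals, weak convergence follows. \qed

\subsection{Proof of Theorem \ref{rigid}.}
The operators $(1+tx^*x)^{-1}$ and $x(1+tx^*x)^{-1}$ are norm-analytic in $t\in{\mathbb C}\setminus(-\infty,0]$. Since $t_x,t_y$ are analytic, $r,s,|\theta|^2$ are real-analytic on $(0,1)^2$. So c) holds if $\Delta$ has no zero.

Suppose $\Delta(\alpha,\beta)=0$, and first that $u'=\bar u$ in Lemma~\ref{fix}. Then $c'^*c'=\overline{c^*c}$. Since $u\ne0$, \eqref{cc} gives $(1-2\alpha)/\sqrt v=(1-2\beta)/\sqrt{v'}$, that is, $\alpha=\beta$. Now $X=\sqrt v\,c\,(1-\alpha-\sqrt v\,u)^{-1}$ shows that $y$ is a multiple of $\bar x$. If $u'=-\bar u$, the same argument applies to $((x^*)^{-1},1-\alpha)$.

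In the first case $P'_\beta=\overline{P_\beta}$ for all $\beta$, and in the second $P'_\beta=1-\overline{P_{1-\beta}}$. This gives the formulas in a) and b). They are different and neither is analytic. \qed

\section{Infinite divisibility on the quadrant}

\subsection{}
Let $\nu$ be a probability measure on $(0,\infty)^2$ with coordinates $a,b$. We attach to it the pair $(x,y)=(a^{1/2},b^{1/2})$, and write $\sigma_\nu,\sigma'_\nu,s_\nu,\bS_\nu$ for its transforms. For bi-free copies of this pair let $\nu^{[n]}$ be the joint distribution of $(x_{(n)}x_{(n)}^*,y_{(n)}y_{(n)}^*)$. Thus $\nu^{[2]}$ is the distribution of
\[
(a_1^{1/2}a_2a_1^{1/2},\ b_1^{1/2}b_2b_1^{1/2}).
\]
The marginals of $\nu^{[n]}$ are the $n$-th $\boxtimes$-powers of those of $\nu$.

We need two continuous functions on $[0,\infty]$,
\[
U_\alpha(a)=\frac{a-1}{1-\alpha+\alpha a},\qquad V_\alpha(a)=\frac{\sqrt a}{1-\alpha+\alpha a}.
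\]
Let ${\mathcal F}$ consist of the continuous functions on $[0,\infty]^2$ which are $C^2$ near $(1,1)$ and vanish there together with their gradient. It contains $e=U_{1/2}(a)^2+U_{1/2}(b)^2$. A \emph{L\'evy functional} is a map
\[
L(f)=\frac12\sum_{i,j}\Sigma_{ij}\,\partial_i\partial_jf(1,1)+\int f\,d\Lambda,\qquad f\in{\mathcal F},
\]
where $\Sigma\ge0$ is a real $2\times2$ matrix and $\Lambda$ is a positive measure on $[0,\infty]^2\setminus\{(1,1)\}$ with $\int e\,d\Lambda<\infty$. Put
\begin{align*}
\varrho&=\sqrt{vv'}\,L\big(U_\alpha(a)U_\beta(b)\big),\\
\delta&=\tfrac12L\big((V_\alpha(a)-V_\beta(b))^2+vU_\alpha(a)^2+v'U_\beta(b)^2\big).
\end{align*}
Then $\delta\ge|\varrho|$, and we put $\kappa=\sqrt{\delta^2-\varrho^2}$.

\begin{theorem}\label{lk}
A probability measure $\mu$ on $(0,\infty)^2$ is a weak limit of measures $\nu_j^{[n_j]}$ with $n_j\to\infty$ if and only if there are $g,g'\in{\mathbb R}$ and a L\'evy functional $L$ such that
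\begin{align*}
\log\sigma_\mu(\alpha)&=g+(\alpha-\tfrac12)L\big(U_\alpha(a)U_{1/2}(a)\big),\\
\log\sigma'_\mu(\beta)&=g'+(\beta-\tfrac12)L\big(U_\beta(b)U_{1/2}(b)\big),\\
s_\mu(\alpha,\beta)&=\frac{\varrho}{\delta+\kappa\coth\kappa},
\end{align*}
where $\kappa\coth\kappa=1$ at $\kappa=0$. Every triple $(g,g',L)$ occurs.
\end{theorem}

The first two lines are the one-variable formula of \cite{BV}.

\subsection{}
Call $\nu$ \emph{centered} if $U_{1/2}(a)$ and $U_{1/2}(b)$ have integral zero, that is, if $\sigma_\nu(\frac12)=\sigma'_\nu(\frac12)=1$. Dilating a coordinate divides the corresponding $\sigma$ by the dilation factor and does not change $\bS_\nu$. So every measure has a centered dilate.

\begin{lemma}\label{array}
Let $\nu_j$ be centered, $n_j\to\infty$, and suppose that $n_j\int f\,d\nu_j\to L(f)$ for all $f\in{\mathcal F}$. Then $\nu_j^{[n_j]}$ converges weakly to a probability measure on $(0,\infty)^2$ which satisfies the three formulas with $g=g'=0$.
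\end{lemma}

\begin{proof}
Taking $f=e$ shows that $\nu_j$ tends to the point mass at $(1,1)$. Hence $\sigma_j:=\sigma_{\nu_j}(\alpha)\to1$. We have
\[
u=w=\sqrt v\,U_\alpha(\sigma_ja),\qquad c=V_\alpha(\sigma_ja).
\]
Since $dU_\alpha/d\log a=V_\alpha^2$, the mean value theorem gives
\[
0=\int U_\alpha(\sigma_ja)\,d\nu_j=\int U_\alpha(a)\,d\nu_j+(1+o(1))\log\sigma_j .
\]
Together with the identity $U_\alpha-U_{1/2}=(\frac12-\alpha)U_\alpha U_{1/2}$, this yields
\[
n_j\log\sigma_j\longrightarrow(\alpha-\tfrac12)L\big(U_\alpha(a)U_{1/2}(a)\big).
\]
The second coordinate is treated in the same way.

By \eqref{cc},
\[
r=s=\int uu'\,d\nu_j,\qquad 1-\theta=\frac12\int\big((c-c')^2+u^2+u'^2\big)\,d\nu_j .
\]
Replacing $\sigma_j,\sigma'_j$ by $1$ changes $u$, $u'$ and $c-c'$ uniformly by $O(n_j^{-1})$, and the resulting functions have $2$-norms $O(n_j^{-1/2})$. Hence $n_jr\to\varrho$ and $n_j(1-\theta)\to\delta$. In other words,
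\[
n_j(\bS_{\nu_j}-1)\longrightarrow Q=\begin{pmatrix}-\delta&\varrho\\-\varrho&\delta\end{pmatrix}.
\]
As $Q^2=\kappa^2$, we get $\bS_{\nu_j}^{\,n_j}\to\cosh\kappa+Q\,\kappa^{-1}\sinh\kappa$. By Theorem~\ref{main}, the function $s$ of $\nu_j^{[n_j]}$ is the quotient of the entries $(1,2)$ and $(2,2)$ of $\bS_{\nu_j}^{\,n_j}$. It therefore has the stated limit.

For any measure, the definition of $t$ shows that $\{a\ge1/t(\alpha)\}$ has mass at most $2\alpha$ and $\{a\le1/t(\alpha)\}$ has mass at most $2(1-\alpha)$. So the convergence of $\sigma_j^{n_j}$, and of its analogue for $b$, makes the sequence $\nu_j^{[n_j]}$ tight in $(0,\infty)^2$. The transforms are weakly continuous and determine the measure, so there is only one limit point.
\end{proof}

\subsection{Proof of Theorem \ref{lk}.}
Let $\Omega$ be the compact space obtained from $[0,\infty]^2$ by replacing $(1,1)$ with its circle of directions. For $f\in{\mathcal F}$ the quotient $f/e$ extends continuously to $\Omega$. The L\'evy functionals are exactly the integrals of $f/e$ against finite positive measures on $\Omega$, the part on the circle giving $\Sigma$.

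Suppose $\nu_j^{[n_j]}\to\mu$. Then $\sigma_{\nu_j}(\frac12)^{n_j}\to\sigma_\mu(\frac12)$, and likewise for $\sigma'$. After dilations, which account for $g,g'$, we may assume that $\mu$ and the $\nu_j$ are centered. The quantities $h(\frac12)$ of the two marginals of $\nu_j^{[n_j]}$ converge to those of $\mu$, which are finite. By Lemma~\ref{ohm} and the inequality $\|u\|_2^2\le h$, the measures $n_je\,d\nu_j$ have bounded mass. A subsequence converges on $\Omega$, and Lemma~\ref{array} applies to it.

Conversely, let $L$ be given. Approximating its measure on $\Omega$, we find finitely supported measures $\Lambda_n$ on $(0,\infty)^2$ with $\int f\,d\Lambda_n\to L(f)$ for all $f\in{\mathcal F}$. By repeating terms we arrange that their masses are eventually at most $n^{1/4}$. For large $n$, complete $\Lambda_n/n$ to a centered probability measure $\nu_n$ by adding one atom. This atom lies within $O(n^{-3/4})$ of $(1,1)$, so it contributes $O(n^{-1/2})$ to $n\int f\,d\nu_n$. Lemma~\ref{array} applies, and dilating $\nu_n$ by $\exp(-g/n)$ and $\exp(-g'/n)$ produces any $g,g'$. \qed

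\section{Correlated products of random matrices}

\subsection{}
Let $\tr=N^{-1}\Tr$. For each $N$ let $(G,H)$ be a random pair of almost surely invertible $N\times N$ matrices. Let $x,y$ be elements of a tracial von Neumann algebra, with zero kernels and non-scalar moduli. We make the following assumption.

\medskip
\noindent
(A) \emph{Whenever deterministic projections $(p_N,q_N)$ converge in distribution to $(p,q)$ along a sequence of dimensions, the $*$-moments of $(G,H,p_N,q_N)$ converge in probability along that sequence to those of $(x,y,p,q)$, with $\{x,y\}$ $*$-free from $\{p,q\}$.}

\medskip
This is the usual asymptotic freeness. It holds for polynomials in independent Wigner matrices with moments of all orders, in particular for correlated Ginibre matrices. It also holds for bounded deterministic pairs with a limit distribution, conjugated by one Haar unitary (\cite[Theorems~5.4.5 and~5.4.10]{AGZ}).

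Take independent copies $(G_j,H_j)$ and put $G_{(n)}=G_1\cdots G_n$ and $H_{(n)}=H_1\cdots H_n$. For an invertible matrix $Z$ let $E_k(Z)$ be the projection onto its $k$ leading left singular vectors, ties being broken measurably. For fixed $N$, the limit of $E_k(G_{(n)})$, when it exists, is an Oseledets projection.

\begin{theorem}\label{rm}
Under {\rm (A)}, for all $\alpha,\beta\in(0,1)$,
\[
\tr\big(E_{\lfloor\alpha N\rfloor}(G_{(n)})\,E_{\lfloor\beta N\rfloor}(H_{(n)})\big)\longrightarrow C_{x,\bar y}(\alpha,\beta)
\]
in probability as $\min(n,N)\to\infty$.
\end{theorem}

\begin{theorem}\label{gin}
Fix $N$, integers $0<k,l<N$, and $0\le\rho<1$. Let $H=\rho G+\sqrt{1-\rho^2}\,\tilde G$, where $G,\tilde G$ are independent complex Ginibre matrices. As $n\to\infty$, the pair $(E_k(G_{(n)}),E_l(H_{(n)}))$ converges in law to the measure with density
\[
(1-\rho^2)^{kl}\det(1-\rho^2pq)^{-N}
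\]
with respect to the product of the uniform probability measures on the two Grassmannians.
\end{theorem}

\begin{corollary}\label{circ}
Let $x,\tilde x$ be $*$-free standard circular elements and $y=\rho x+\sqrt{1-\rho^2}\,\tilde x$. Then $C_{x,\bar y}$ satisfies \eqref{plackett}. Explicitly,
\[
C_{x,\bar y}(\alpha,\beta)=\frac{2\alpha\beta}{D+\sqrt{D^2-4\rho^2\alpha\beta}},\qquad D=1-\rho^2(1-\alpha-\beta).
\]
\end{corollary}

\subsection{}
We first follow a fixed pair of subspaces under the two products.

\begin{lemma}\label{chain}
Uniformly in deterministic projections $p,q$ of ranks $\lfloor\alpha N\rfloor$, $\lfloor\beta N\rfloor$,
\[
\tr\big((G_{(n)}\cdot p)(H_{(n)}\cdot q)\big)\longrightarrow C_{x,\bar y}(\alpha,\beta)
\]
in probability as $\min(n,N)\to\infty$.
\end{lemma}

\begin{proof}
Let $K(p,q)=\tr(p^\circ q^\circ)\in[-1,1]$, each projection being normalized with its own trace, and let $F=F_{x,\bar y}$. We claim that, uniformly in $p,q$,
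\begin{equation}\label{step}
K(G\cdot p,H\cdot q)-F(K(p,q))\longrightarrow0
\end{equation}
in probability as $N\to\infty$. Passing to subsequences, it suffices to treat $(p_N,q_N)$ converging in distribution to some $(p,q)$.

Let $f_\varepsilon(a)=\min(a/\varepsilon,1)$. The operator $G\cdot p_N-f_\varepsilon(Gp_NG^*)$ is positive. Its trace tends to $\alpha-\tau(f_\varepsilon(xpx^*))$, which tends to $0$ with $\varepsilon$ because $x$ is injective. The same holds for $H$. Further,
\[
\tr\big(f_\varepsilon(Gp_NG^*)f_\varepsilon(Hq_NH^*)\big)\longrightarrow\tau\big(f_\varepsilon(xpx^*)f_\varepsilon(yqy^*)\big).
\]
Indeed, these traces are integrals against planar probability measures whose moments converge, by (A), to those of a compactly supported one. Hence $\tr((G\cdot p_N)(H\cdot q_N))\to\tau((x\cdot p)(y\cdot q))$, and Theorem~\ref{main}\,a) gives \eqref{step}.

By Lemma~\ref{fix} we can choose $m$ so that the $m$-th iterate of $F$ is uniformly as close to $k_*$ as we wish. Condition on the factors with index greater than $m$, and apply \eqref{step} successively to the factors $m,m-1,\dots,1$. The uniform continuity of $F$ finishes the proof.
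\end{proof}

\subsection{}
The following deterministic estimate relates moving subspaces to singular subspaces.

\begin{lemma}\label{sync}
Let $Z$ be invertible, and let $p,p_1$ be independent uniform projections of rank $k$. Then
\[
\bE\|Z\cdot p-E_k(Z)\|_2^2\le\tfrac52\,\bE\|Z\cdot p-Z\cdot p_1\|_2^2 .
\]
\end{lemma}

\begin{proof}
By unitary invariance we may take $Z$ diagonal, with entries $\lambda_1\ge\dots\ge\lambda_N>0$. Then $D=\bE(Z\cdot p)$ commutes with the diagonal unitaries. So it is diagonal, with entries $d_i\in[0,1]$ of sum $k$.

Realize $p$ as the range of an $N\times k$ Gaussian matrix with rows $z_j$. The $i$-th diagonal entry of $Z\cdot p$ is
\[
z_i\Big(\sum_j(\lambda_j/\lambda_i)^2z_j^*z_j\Big)^{-1}z_i^* .
\]
It increases with $\lambda_i$ and decreases with each other $\lambda_j$. For $i<j$, exchanging $\lambda_i$ and $\lambda_j$ can thus only lower it, and turns its mean into $d_j$. Hence $d_1\ge\dots\ge d_N$. Now
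\[
\Tr|D-E_k(Z)|=2\sum_{i\le k}(1-d_i)=2\sum_{i>k}d_i\le4\Tr(D-D^2),
\]
where we use the first sum if $d_k\ge\frac12$ and the second otherwise. Therefore
\[
\bE\|Z\cdot p-E_k(Z)\|_2^2=\tr(D-D^2)+\|D-E_k(Z)\|_2^2\le5\tr(D-D^2),
\]
while $\bE\|Z\cdot p-Z\cdot p_1\|_2^2=2\tr(D-D^2)$.
\end{proof}

\subsection{Proof of Theorem \ref{rm}.}
Let $p,p_1$ be uniform of rank $\lfloor\alpha N\rfloor$, independent of each other and of the matrices. The pair $(G,G)$ satisfies (A), and $C_{x,\bar x}(\alpha,\alpha)=\alpha$. So Lemma~\ref{chain} gives $\bE\|G_{(n)}\cdot p-G_{(n)}\cdot p_1\|_2^2\to0$. By Lemma~\ref{sync},
\[
\bE\|G_{(n)}\cdot p-E_{\lfloor\alpha N\rfloor}(G_{(n)})\|_2^2\longrightarrow0 .
\]
The same holds for $H$. Lemma~\ref{chain} for $(G,H)$ now proves the theorem. \qed

\subsection{Proof of Theorem \ref{gin}.}
Scalars do not affect subspaces, so we let the entries have variance $1$. Put $W(p,q)=\det(1-\rho^2pq)^{-N}$. We show that the Markov chain $(p,q)\mapsto(G\cdot p,H\cdot q)$ is reversible with respect to $W$. The symmetry we use is also visible in the classical formula for the law of sample canonical correlations \cite{J}; we give a direct argument.

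Choose measurably isometries $I_p$, $I_q$ from ${\mathbb C}^k$, ${\mathbb C}^l$ onto the ranges of $p$, $q$, and put
\[
O=I_p^*I_q,\qquad A=\rho\begin{pmatrix}0&O\\O^*&0\end{pmatrix}.
\]
The rows of $(GI_p,HI_q)$ are independent Gaussian vectors with covariance $1+A$. Multiply on the right by the block diagonal matrix $(1-A^2)^{-1/2}$. This does not change the ranges of the two blocks, and gives a matrix $(Z_1,Z_2)$ with row covariance $(1-A)^{-1}$. Since $\det(1-A)=\det(1-\rho^2pq)$, its density with respect to the standard Gaussian measure is
\[
W(p,q)^{-1}\exp\big(2\rho\operatorname{Re}\Tr(Z_1OZ_2^*)\big).
\]

Under the standard Gaussian measure the range projections $p_1,q_1$ of $Z_1,Z_2$ are uniform. Writing $Z_1=I_{p_1}R_1$ and $Z_2=I_{q_1}R_2$, the variables $p_1,q_1,R_1,R_2$ are independent. Each $R_i$ is a Haar unitary times the square root of an independent Wishart matrix, so $R_i^*$ has the same law as $R_i$. With $O_1=I_{p_1}^*I_{q_1}$, the transition density of the chain is therefore $W(p,q)^{-1}\Psi$, where
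\[
\Psi=\bE\exp\big(2\rho\operatorname{Re}\Tr(R_1OR_2^*O_1^*)\big).
\]
Replacing the $R_i$ by their adjoints shows that $\Psi$ is symmetric in $O$ and $O_1$. This is reversibility. By Jensen's inequality $\Psi\ge1$, so the transition density is bounded below. By Doeblin's theorem the chain converges to the normalized measure with density $W$. Its law after $n$ steps is that of $(G_{(n)}\cdot p,H_{(n)}\cdot q)$.

Start the chain from uniform $p,q$ independent of the matrices. The Lyapunov exponents of the complex Ginibre ensemble are distinct \cite{F}. So the ratio of the $(k+1)$-st to the $k$-th singular value of $G_{(n)}$ tends to $0$ almost surely. In the basis of right singular vectors, the range of $p$ is the graph of a matrix whose law does not depend on $n$. Applying $G_{(n)}$ gives a graph over the range of $E_k(G_{(n)})$, with the norm of the matrix multiplied by at most that ratio. Hence $G_{(n)}\cdot p-E_k(G_{(n)})\to0$ in probability, and similarly for $H$.

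It remains to find the constant. Fix $p$, let $\Gamma=1-\rho^2p$, and let $Z$ be an $N\times l$ standard Gaussian matrix. The density of $\Gamma^{-1/2}Z$ with respect to the standard Gaussian measure is $(\det\Gamma)^l\exp(-\Tr Z^*(\Gamma-1)Z)$. Write $Z=I_qR_2$ and average over $R_2$. The Laplace transform of the Wishart law shows that the range projection of $\Gamma^{-1/2}Z$ has density
\[
(\det\Gamma)^l\det(I_q^*\Gamma I_q)^{-N}=(1-\rho^2)^{kl}\,W(p,q).
\]
So this function has integral $1$. \qed

\medskip
The last step also says that, in the limit law, $q=(1-\rho^2p)^{-1/2}\cdot q_0$ with $p,q_0$ independent and uniform. Thus the tangents of the principal angles between the two Oseledets subspaces are distributed as those between independent subspaces, multiplied by $\sqrt{1-\rho^2}$.

\subsection{Proof of Corollary \ref{circ}.}
In Theorem~\ref{rm} let first $n$ and then $N$ tend to infinity. We use the preceding description of the limit law, the asymptotic freeness of $p$ and $q_0$, and the approximation by $f_\varepsilon$ from Lemma~\ref{chain}. They give
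\[
C:=C_{x,\bar y}(\alpha,\beta)=\tau\big(p\,(\Gamma^{-1/2}\cdot q_0)\big),
\]
where now $p,q_0$ are free projections of traces $\alpha,\beta$ and $\Gamma=1-\rho^2p$. By Lemmas~\ref{proj} and~\ref{ends}, the conditional expectation of $\Gamma^{-1/2}\cdot q_0$ onto the algebra of $p$ is $t(\Gamma+t)^{-1}$ for some $t>0$. Hence
\[
\frac C{\alpha-C}=\frac t{1-\rho^2},\qquad \frac{\beta-C}{1-\alpha-\beta+C}=t .
\]
Eliminating $t$ gives \eqref{plackett}, that is, $\rho^2C^2-DC+\alpha\beta=0$. This polynomial is positive at $0$ and negative at $\min(\alpha,\beta)$, which identifies the root. \qed

\section{Concluding remarks}

\subsection{Invariant subspaces.}
Let $x,y$ be injective elements of a II$_1$ factor with non-scalar moduli, and let $z$ be a Haar unitary $*$-free from $\{x,y\}$. The algebras $z^jW^*(x,y)z^{-j}$ are free, and
\[
(zx)^n=(zxz^{-1})(z^2xz^{-2})\cdots(z^nxz^{-n})\,z^n .
\]
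Haagerup and Schultz \cite[Theorem~8.1]{HS} proved that for any element $a$ of the factor, $(a^na^{*n})^{1/2n}$ converges strongly. The spectral projection of the limit for $(\lambda,\infty)$ is the invariant projection $P(a,\lambda)$ which belongs to the part of the Brown measure outside the closed disc of radius $\lambda$. For $zx$ and $zy$ the limits have no atoms, by Theorem~\ref{lln}, so the spectral projections converge too. We obtain
\[
\tau\big(P(zx,\lambda_x(\alpha))\,P(zy,\lambda_y(\beta))\big)=C_{x,\bar y}(\alpha,\beta).
\]
This computes the overlaps of the radial invariant subspaces of two correlated $R$-diagonal operators.

\subsection{Signed measures.}
Some modification of the operation of \cite{V3} is necessary for a probabilistic theory. Take bi-free pairs of bounded, positive, non-scalar variables with $b_j=\bar a_j$. Then \eqref{words} and the free moment formula for $\varphi(a_1a_2a_1a_2)$ give
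\[
\varphi\big((a_1a_2-b_1b_2)^2\big)=-2\operatorname{Var}(a_1)\operatorname{Var}(a_2)<0 .
\]
So the two-band moments of $(a_1a_2,b_1b_2)$ are not those of a positive measure.

\subsection{The scalar transform.}
Voiculescu's transform can also be read from a M\"obius map. For the pair $(a^{1/2},b^{1/2})$ with $a,b$ positive, put $k_0=(\gamma\gamma')^{-1/2}$. Definition~2.1 of \cite{V3} becomes
\[
S_{a,b}(-\alpha,-\beta)=\frac{1+r/k_0}{1+rk_0}.
\]
This is the derivative at $-k_0$ of the map obtained from $F$ on replacing $|\theta|^2$ by $(r+k_0)(r+1/k_0)$. All the maps so obtained fix $-k_0$ and $-1/k_0$. They commute, and a single multiplier describes each of them. The maps $F$ themselves do not commute in general, as the matrices $Q$ of section~4 with different ratios $\varrho/\delta$ already show. This is why the transform of the positive theory takes matrix values.

\end{document}
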